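\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\bZ{\mathbb Z}
\def\bF{\mathbb F}
\def\bQ{\mathbb Q}
\def\fq{\mathfrak q}
\def\fl{\mathrm{fl}}
\def\rd{\mathrm d}
\def\rc{\mathrm c}
\def\eps{\varepsilon}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Differentials and the Kummer-Vandiver problem]
{Cartier-invariant differentials and the Kummer-Vandiver problem
for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A determinant over the dual numbers gives a short proof, valid in every
characteristic, of the theorem of Angl\`es and Taelman on the failure of the
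Kummer-Vandiver statement for function fields.
\end{abstract}

\maketitle

\section{Introduction}

According to the Kummer-Vandiver conjecture, a prime $p$ never divides the
class number of $\bQ(\zeta_p+\zeta_p^{-1})$. Taelman \cite{TAE} asked whether
the same holds when the multiplicative group is replaced by the Carlitz module.

To state his question, let $q$ be a power of a prime $p$ and put $A=\bF_q[T]$.
The Carlitz module $C$ is the additive group over $A$, with $T$ acting by
$x\mapsto Tx+x^q$. For a monic irreducible $Q\in A$, let $K$ be the field
generated over $\bF_q(T)$ by the $Q$-torsion of $C$, and let $R$ be the
integral closure of $A$ in $K$. The Galois group acts on the torsion points
through a character $\omega=\omega_Q$ with values in $(A/Q)^\times$. It also
acts on the $A/Q$-vector space
\[
  H_Q=\mathrm H^1\bigl((\Spec R)_\fl,\,C[Q]^{\mathrm D}\bigr),
\]
where $\mathrm D$ stands for the Cartier dual.

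\begin{question}\label{QKV}
Does the eigenspace $H_Q(\omega^{l-1})$ vanish whenever $q-1\nmid l$?
\end{question}

Angl\`es and Taelman showed that it does not. Building on \cite{ANG}, they
considered primes of the form $Q=P(T^p-T)$. For odd $p$, their main theorem
\cite[Theorem 2]{AT} produces a nonzero eigenspace of $H_Q$ as soon as $P$
divides two power sums $\beta(n)$ and $\gamma(n)$. The proof has three cases
and passes through divisor class groups. It uses class field theory,
$L$-values in characteristic zero, the theorem of Goss and Sinnott \cite{GS},
results of Angl\`es \cite{ANG} and Okada \cite{OKA}, the Herbrand-Ribet
theorem of \cite{TAE}, and the description of $H_Q$ by differential forms
given in \cite{TAE}. The step from class groups to $H_Q$ was later recast as a
reflection theorem \cite{AT2}, and the result was applied to a conjecture of
Anderson in \cite{AT3}. We know of no other proof.

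In this note we prove their theorem (Theorem \ref{thmKV} below) using, from
that list, only the description of $H_Q$ by differential forms. The point is
that $\beta(n)-\eps\gamma(n)$ modulo $P$ is the determinant of a matrix over
the dual numbers. If it vanishes, the kernel has dimension at least two, and
an explicit formula turns the kernel into the required differential forms. The
argument stays in characteristic $p$, involves no class groups, and treats all
cases at once. It includes $p=2$, for which \cite{AT} needs a stronger
hypothesis. It also allows one to check the counterexample over $\bF_3$ by
hand, and to derive infinitely many others from it.

The tools are not new. The substitution $T^p-T$ and the sum $\gamma$ come from
\cite{ANG,AT}, and the dimension count in Lemma \ref{lemcrit} from
\cite[\S4]{TAE} and \cite{AT2}. The Gauss sums are Thakur's \cite{THA}; they
are used in a similar way in \cite{APT}. Proposition \ref{propdet} is a case
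of Anderson's trace formula \cite{AND}, of which Fang \cite{FAN} has given an
equivariant version. We prove it in full, by combining Dwork's computation of
traces on monomials with the use of symmetric powers found in \cite{DEL}. What
we add is the argument of \S\ref{secdual}.

\section{Notation}

Tensor products are over $\bF_q$ unless indicated otherwise. We write $A_m$
for the set of monic polynomials of degree $m$.

\subsection{Cyclotomic function fields}\label{seccyclo}
For $Q$, $K$ and $R$ as above, put $\delta=\deg Q$ and $\kappa=A/Q$, and let
$\zeta\in\kappa$ be the class of $T$. The following facts are standard
\cite[Chapter 7]{GOS}. The $A$-module $C[Q](R)$ is isomorphic to $A/Q$. The
Galois group of $K/\bF_q(T)$ consists of the automorphisms $\sigma_a$, for
$a\in(A/Q)^\times$, where $\sigma_a$ acts on $C[Q](R)$ as $a$ does. Thus
$\omega(\sigma_a)=a(\zeta)$. The prime $Q$ is totally ramified in $K$, and the
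prime $\fq$ above it is generated by any nonzero $\lambda\in C[Q](R)$. In
particular $\bF_q$ is algebraically closed in $K$, and
\[
  B=\kappa\otimes R[1/Q]
\]
is a domain. In $B$ we write $\zeta$ for $\zeta\otimes1$ and $T$ for
$1\otimes T$. The Galois group and the Frobenius $\tau\colon x\mapsto x^q$ act
on $B$ through the second factor.

\subsection{The Cartier operator}
Let $E$ be a finitely generated field of transcendence degree $m$ over
$\bF_q$. The $q$-Cartier operator $\rc$ is the additive endomorphism of
$\Omega^m_E$ such that, for \emph{every} separating transcendence basis
$x=(x_1,\dots,x_m)$,
\begin{equation}\label{eqcartier}
  \rc\Bigl(h^qx^\alpha\frac{\rd x}{x}\Bigr)=h\,x^{\alpha/q}\frac{\rd x}{x}
  \qquad(h\in E,\ \alpha\in\bZ^m).
\end{equation}
Here $\rd x=\rd x_1\wedge\dots\wedge\rd x_m$, the denominator is
$x_1\cdots x_m$, and $x^{\alpha/q}$ means $0$ unless $\alpha\in q\bZ^m$. This
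is the usual Cartier operator \cite[Theorem 7.2]{KAT}, iterated $\log_pq$
times. It commutes with finite separable extensions of $E$. For a commutative
$\bF_q$-algebra $\Lambda$ we extend it $\Lambda$-linearly to
$\Lambda\otimes\Omega^m_E$. We shall study the $\kappa$-vector space
\[
  V_Q=\{\eta\in\kappa\otimes\Omega_{R[1/Q]} : \rc\eta=\eta\}.
\]

\section{Cartier-invariant differentials}

\subsection{An Artin-Schreier substitution and two power sums}\label{secAS}
For a monic polynomial $a=T^m+a_1T^{m-1}+\dots+a_m$ put
$i(a)=\Tr_{\bF_q/\bF_p}a_1$, with $i(1)=0$. Then $i(ab)=i(a)+i(b)$. As in
\cite{AT}, for $n\geq1$ define
\[
  \beta(n)=\sum_{m\geq0}\sum_{a\in A_m}a^n,\qquad
  \gamma(n)=\sum_{m\geq0}\sum_{a\in A_m}i(a)a^n .
\]
The inner sums vanish for $m>n+1$, because each term in the expansion of $a^n$
then omits one of $a_2,\dots,a_m$. For the same reason, the sum of $a^n$ over
all polynomials of degree at most $n+1$ is zero. When $q-1$ divides $n$ this
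sum is $-\beta(n)$, so
\begin{equation}\label{eqtrivial}
  \beta(n)=0\quad\text{if } q-1\mid n.
\end{equation}

Let $P\in A_d$ be irreducible with $i(P)\neq0$, and put
\[
  S=T^p-T,\qquad Q=P(S),\qquad N=n\,\frac{q^{pd}-1}{q^d-1}.
\]
If $\zeta$ is a root of $Q$, then $\xi=\zeta^p-\zeta$ is a root of $P$, and
\[
  \zeta^{q^d}-\zeta=\Tr_{\bF_{q^d}/\bF_p}\xi=-i(P)\neq0 .
\]
So the conjugates of $\zeta$ over $\bF_q(\xi)=\bF_{q^d}$ are the $\zeta+j$
with $j\in\bF_p$. Hence $Q$ is irreducible, and taking norms to $\bF_{q^d}$
gives
\begin{equation}\label{eqnorm}
  \prod_{j\in\bF_p}a(\zeta+j)^n=a(\zeta)^N\qquad(a\in A).
\end{equation}

\subsection{Gauss sums}
In this subsection $Q$ may be any monic irreducible polynomial.

\begin{lemma}\label{lemgauss}
For every root $z\in\kappa$ of $Q$ there is a unit $g_z$ of $B$ with
$\tau g_z=(z-T)g_z$ and $\sigma_ag_z=a(z)g_z$ for all $a$.
\end{lemma}

\begin{proof}
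The operator $T+\tau$ on $\kappa\otimes C[Q](R)\subset B$ has characteristic
polynomial $Q$. An eigenvector $g_z$ with eigenvalue $z$ satisfies both
identities. As $\tau^\delta$ is the $q^\delta$-th power map of $B$, the first
identity gives
\[
  g_z^{q^\delta-1}=\prod_{0\leq j<\delta}(z-T^{q^j}).
\]
This is a unit, since $z-T^{q^j}$ divides $Q(T^{q^j})=Q^{q^j}$.
\end{proof}

If $g\in B^\times$ satisfies $\tau g=fg$, then $g^{-1}=\tau(g^{-1})f$, and
therefore
\begin{equation}\label{eqtwist}
  \rc(g^{-1}\eta)=g^{-1}\rc(f\eta)
  \qquad(\eta\in\kappa\otimes\Omega_K).
\end{equation}

\subsection{A determinant}
Let $\Lambda$ be a commutative $\bF_q$-algebra, let $F\in\Lambda[S]$, and fix
an integer $r\geq\deg F$. Let $M$ be the free $\Lambda$-module with basis
$S^j\,\rd S/S$ for $1\leq j\leq r$. By (\ref{eqcartier}), the map
\[
  U\colon\eta\mapsto\rc(F\eta)
\]
preserves $M$. For $a\in A_m$, the resultant $\Res(a,F)\in\Lambda$ is the
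product of the values of $F$ at the $m$ roots of $a$, counted with
multiplicity.

\begin{proposition}\label{propdet}
We have $\displaystyle\det(1-U)=\sum_{m\geq0}\sum_{a\in A_m}\Res(a,F)$.
\end{proposition}

\begin{proof}
It suffices to show that the inner sum is $(-1)^m\Tr(\wedge^mU)$ for each
$m\geq1$. Let $E=\bF_q(x_1,\dots,x_m)$ and let $e_1,\dots,e_m$ be the
elementary symmetric polynomials. They form a second separating transcendence
basis of $E$, and $\rd e=\pm\prod_{j<k}(x_j-x_k)\,\rd x$. Recall that the
degree of a symmetric polynomial in $x_1$ is its total degree in $e$. In
particular
\[
  G:=F(x_1)\cdots F(x_m)=\sum_{|\nu|\leq r}G_\nu e^\nu
  \qquad(G_\nu\in\Lambda).
\]

Embed $\wedge^mM$ in $\Lambda\otimes\Omega^m_E$ by
\[
  h_1\rd S\wedge\dots\wedge h_m\rd S\longmapsto\det\bigl(h_k(x_j)\bigr)\,\rd x .
\]
By (\ref{eqcartier}) in the coordinates $x$, the operator $\wedge^mU$ becomes
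$\eta\mapsto\rc(G\eta)$. The determinant above is $\prod_{j<k}(x_j-x_k)$ times
a symmetric polynomial of degree at most $r-m$ in $x_1$. So the image lies in
the span of the forms
\[
  e^\alpha\,\rd e/e,\qquad\alpha_1,\dots,\alpha_m\geq1,\quad|\alpha|\leq r.
\]
There are $\binom rm$ of these, so they are a basis of the image (count
dimensions for $\Lambda=\bF_q$, then extend scalars). Now (\ref{eqcartier}) in
the coordinates $e$ shows that the diagonal entry of index $\alpha$ is
$G_{(q-1)\alpha}$. This coefficient is zero for $|\alpha|>r$, whence
\[
  \Tr(\wedge^mU)=\sum_{\alpha_1,\dots,\alpha_m\geq1}G_{(q-1)\alpha}
  =(-1)^m\sum_{u\in\bF_q^m}\sum_\nu G_\nu u^\nu .
\]
The second equality holds because $\sum_{v\in\bF_q}v^k$ is $-1$ if $k$ is a
positive multiple of $q-1$, and is $0$ for all other $k\geq0$. Finally,
$\sum_\nu G_\nu u^\nu=\Res(a,F)$ for $a=T^m-u_1T^{m-1}+\dots+(-1)^mu_m$.
\end{proof}

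\subsection{Two invariant forms}\label{secdual}

\begin{theorem}\label{thmforms}
Let $P$, $Q$, $n$ and $N$ be as in \S\ref{secAS}. If $P$ divides $\beta(n)$
and $\gamma(n)$, then $\dim_\kappa V_Q(\omega^{-N})\geq2$.
\end{theorem}

\begin{proof}
Consider the following elements of $\kappa[S]$:
\begin{align*}
  f&=(\xi-S)^n=\prod_{j\in\bF_p}(\zeta+j-T)^n,\\
  t&=S+S^p+\dots+S^{q/p}=T^q-T .
\end{align*}
Apply Proposition \ref{propdet} to $\Lambda=\kappa[\eps]/(\eps^2)$ and
$F=f\cdot(1+\eps t)$. As a polynomial in $S$, the element $t$ is additive and
induces $\Tr_{\bF_q/\bF_p}$ on $\bF_q$. So its values at the roots of a monic
$a\in A$ add up to $-i(a)$, and $\Res(a,F)=a(\xi)^n(1-\eps\,i(a))$. Since
$P(\xi)=0$ we get
\[
  \det(1-U)=\beta(n)(\xi)-\eps\,\gamma(n)(\xi)=0 .
\]
Row and column operations over $\Lambda$ bring $1-U$ to diagonal form, with
entries in $\{1,\eps,0\}$. Their product is zero, so one of them is $0$ or two
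of them are $\eps$. Hence
\[
  \dim_\kappa\ker(1-U)\geq2 .
\]

Write an element of this kernel as $\eta_0+\eps\eta_1$, with
$\eta_0,\eta_1\in\kappa[S]\,\rd S$. Then $\rc(f\eta_0)=\eta_0$ and
$\rc(f\eta_1+ft\eta_0)=\eta_1$. Using $T=T^q-t$ we find
\[
  \rc\bigl(f(\eta_1-T\eta_0)\bigr)
  =\rc(f\eta_1+ft\eta_0)-T\,\rc(f\eta_0)=\eta_1-T\eta_0 .
\]
By Lemma \ref{lemgauss} and (\ref{eqnorm}), the unit
$g=\prod_{j\in\bF_p}g_{\zeta+j}^n$ satisfies $\tau g=fg$ and lies in
$B(\omega^N)$. So by (\ref{eqtwist}) the formula
\[
  \eta_0+\eps\eta_1\longmapsto\frac{\eta_1-T\eta_0}{g}
\]
defines a $\kappa$-linear map $\ker(1-U)\to V_Q(\omega^{-N})$. It is
injective, because $\rd S=-\rd T\neq0$ and $1,T$ are linearly independent over
$\kappa[S]$.
\end{proof}

\section{Kummer-Vandiver}

Let $Q$ be any monic irreducible polynomial. Flat duality expresses $H_Q$ in
terms of differentials: by \cite[Theorem 2]{TAE}, for every integer $l$ there
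is an exact sequence of $\kappa$-vector spaces
\begin{equation}\label{eqflat}
  0\to H_Q(\omega^{l-1})\to(\kappa\otimes\Omega_R^{\rc=1})(\omega^l)
  \to(\Omega_R/\fq^{q^\delta}\Omega_R)(\omega^l).
\end{equation}
Here $\kappa$ acts on the last term as the coefficient field of
$R/\fq^{q^\delta}$.

\begin{lemma}\label{lemcrit}
If $l\not\equiv0,1\pmod{q^\delta-1}$, then the middle term of
$(\ref{eqflat})$ equals $V_Q(\omega^l)$ and the last term has dimension one.
In particular
\[
  \dim H_Q(\omega^{l-1})\geq\dim V_Q(\omega^l)-1 .
\]
\end{lemma}

\begin{proof}
Since $\sigma_a\lambda\equiv a\lambda\pmod{\fq^2}$, the Galois group acts
through $\omega^j$ on the line $\fq^{j-1}\Omega_R/\fq^j\Omega_R$, which is
spanned by $\lambda^j\rd\lambda/\lambda$. Exactly one $j$ with
$1\leq j\leq q^\delta$ is congruent to $l$, so the last term has dimension
one.

Write a nonzero $\rc$-invariant form on $K$ as $h\,\rd\lambda/\lambda$, with
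$h=\sum_{j=0}^{q-1}h_j^q\lambda^j$ and $h_j\in K$. Then $h=h_0$ by
(\ref{eqcartier}). The nonzero summands have distinct valuations at $\fq$, so
$v_\fq(h)\leq q\,v_\fq(h)$, that is, $v_\fq(h)\geq0$. Thus
$V_Q\subset\kappa\otimes\fq^{-1}\Omega_R$. The Galois action on
$\fq^{-1}\Omega_R/\Omega_R$ is trivial and $\omega^l\neq1$, so
$V_Q(\omega^l)\subset\kappa\otimes\Omega_R$.
\end{proof}

For odd $p$, the next statement is \cite[Theorem 2]{AT}.

\begin{theorem}\label{thmKV}
Let $p$ be any prime, and let $P\in A_d$ be irreducible with $i(P)\neq0$. Let
$n\geq1$, and suppose that
\begin{enumerate}
\item $P$ divides $\beta(n)$, or $q-1$ divides $n$;
\item $P$ divides $\gamma(n)$.
\end{enumerate}
Then $Q=P(T^p-T)$ is irreducible, and for $N=n(q^{pd}-1)/(q^d-1)$ we have
\[
  H_Q(\omega^{-N-1})\neq\{0\}.
\]
\end{theorem}

\begin{proof}
Irreducibility was shown in \S\ref{secAS}. By (\ref{eqtrivial}) and Theorem
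\ref{thmforms} we have $\dim V_Q(\omega^{-N})\geq2$. To apply Lemma
\ref{lemcrit} it remains to check that $-N\not\equiv0,1$ modulo $q^{pd}-1$.

As $N$ is not prime to $q^{pd}-1$, we have $-N\not\equiv1$. If $N\equiv0$,
then $q^d-1$ divides $n$, so $a^n\equiv1\pmod P$ for all $a$ prime to $P$.
Summing over monic polynomials, with $m$ large, we would get
\[
  \gamma(n)\equiv\sum_{\deg a\leq m}i(a)-\sum_{\deg b\leq m-d}
  \bigl(i(b)+i(P)\bigr)=-i(P)\pmod P,
\]
since $i$ sums to zero on $A_k$ for $k\geq2$ and the number of $b$ is $1$
modulo $p$. This contradicts the hypothesis on $\gamma(n)$.
\end{proof}

Since $N\equiv pn\pmod{q-1}$, the prime $Q$ answers Question \ref{QKV} in the
negative whenever $q-1\nmid n$.

\subsection{An example}\label{secex}
The first counterexample of \cite{AT} has $q=3$ and $P=T^3-T^2+1$. This cubic
has no root in $\bF_3$ and $i(P)=-1$, so
\[
  Q=T^9-T^6-T^4-T^3-T^2+1
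\]
is irreducible. Here the two forms can be seen directly. From
(\ref{eqcartier}) one reads off
\begin{equation}\label{eqex}
  \rc(-Q\,\rd T)=\rd T,\qquad\rc(-Q\,T\rd T)=T\rd T .
\end{equation}
Let $y$ be the product of the $g_z$ over all roots $z$ of $Q$. As $\delta$ is
odd we have $\tau y=-Qy$. The Galois group acts on $y$ through the quadratic
character $\omega^l$, and $l=(3^\delta-1)/2$ is odd. By (\ref{eqtwist}) the
forms $\rd T/y$ and $T\rd T/y$ lie in $V_Q(\omega^l)$. Since $l=9841$, Lemma
\ref{lemcrit} gives $H_Q(\omega^{9840})\neq\{0\}$.

\section{Complements}

\subsection{Characteristic two}
For $p=2$ and $q-1\nmid n$, Theorem 4 of \cite{AT} assumes that the
characteristic zero value $L(1,\omega_P^n)$ is divisible by $4$. The reduction
of this value modulo $2$ is $\beta(n)$ modulo $P$. So Theorem \ref{thmKV}
contains that result, and shows that divisibility by $2$ is enough.

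\subsection{Divisor class groups}
Theorems 1 and 3 of \cite{AT} also follow. Keep the hypotheses of Theorem
\ref{thmKV} and suppose $q-1\nmid n$. Kummer theory gives an exact sequence
\cite[(2)]{TAE}
\[
  0\to\kappa\otimes_\bZ R^\times\to\kappa\otimes\Omega_R^{\rc=1}
  \to\kappa\otimes_{\bF_p}(\Pic R)[p]\to0 .
\]
Let $\Cl K$ be the group of divisor classes of degree zero. The subgroup
$\bF_q^\times$ of the Galois group fixes every infinite place of $K$. It
therefore acts trivially on $\kappa\otimes_\bZ R^\times$, and on the kernel
and cokernel of $\Cl K\to\Pic R$. But $\omega^{-N}$ is nontrivial on
$\bF_q^\times$. So, by Theorem \ref{thmforms} and Lemma \ref{lemcrit}, the
$\omega^{-N}$-part of $\kappa\otimes_{\bF_p}(\Cl K)[p]$ has dimension at least
two. If $W$ is the ring of Witt vectors of $\kappa$, the $W$-module
$(W\otimes_\bZ\Cl K)(\omega^{-N})$ is thus not cyclic.

\subsection{Infinitely many counterexamples}
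The heuristics of \cite[\S6]{AT} predict an abundance of counterexamples. We
do not obtain the predicted growth rate, but for $q=3$ an infinite family is
easy to write down.

\begin{proposition}
Let $Q\in\bF_3[T]$ be as in \S\ref{secex}. For every $k\geq0$ the polynomial
$Q(T^{757^k})$ is irreducible and gives a negative answer to Question
\ref{QKV}.
\end{proposition}

\begin{proof}
The number $757$ is prime, and $3^9-1=26\cdot757$. A root $\zeta$ of $Q$ does
not lie in $\bF_{27}$, so it is not a $757$-th power in $\bF_{3^9}$. Hence
$X^{757^k}-\zeta$ is irreducible over $\bF_{3^9}$
\cite[VI, Theorem 9.1]{LAN}, and $Q(T^{757^k})$ is irreducible of odd degree.
The substitution $T\mapsto T^{757^k}$ is separable, so it preserves the
identities (\ref{eqex}). The rest of \S\ref{secex} then applies to the two
substituted forms.
\end{proof}

\end{document}
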